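\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Spi}{\mathcal{S}_\pi}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Dimension shifting for $\pi$-finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Anel's theorem that $\pi$-finite spaces form a locally cartesian closed $\infty$-pretopos with enough univalent maps and a Boolean subobject classifier, together with its three initiality properties.
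Simplicial resolutions and skeleta are replaced by a nonabelian form of dimension shifting.
The only source of finiteness is the long exact sequence of a fibration.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Finite sets form the most basic elementary 1-topos, and the reason why they are closed under exponentials fits in one line: a function is a finite list of values.
In homotopy theory their role is taken by the \emph{$\pi$-finite} spaces, which are truncated and have finitely many components and finite homotopy groups.
Anel \cite{Anel} showed that these spaces keep most of the structure of finite sets, and analogous universal properties.
The one-line argument is lost, however, since a map out of a space like $B(\mathbb Z/2)$ involves coherences in every dimension.
We show here that a short induction brings the problem back to that one line.

\begin{center}
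*
\end{center}

Let $\cS$ be the $\infty$-category of spaces and $\Spi\subset\cS$ the full subcategory of $\pi$-finite spaces.
Anel's theorem is the following list of properties, all of which are proved below.
\begin{enumerate}[label=(\arabic*)]
\item\label{P1} $\Spi$ has finite limits (Proposition~\ref{prop:pretopos}).
\item\label{P2} It has disjoint and universal finite sums (Proposition~\ref{prop:pretopos}).
\item\label{P3} Its Segal groupoids have effective and universal quotients (Proposition~\ref{prop:pretopos}).
\item\label{P4} The truncation modalities of $\cS$ restrict to it (Proposition~\ref{prop:truncation}).
\item\label{P5} It is locally cartesian closed, with the dependent products of $\cS$ (Theorem~\ref{thm:lcc}).
\item\label{P6} Its universe, an object of $\cS$, has countably many components, all $\pi$-finite (Theorem~\ref{thm:universe}).
\item\label{P7} It has enough univalent maps, and each of its maps is a base change of a univalent map closed under diagonals (Theorem~\ref{thm:univalent}).
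\item\label{P8} The object $1+1$ is a subobject classifier (Proposition~\ref{prop:omega}).
\end{enumerate}
The first three say that $\Spi$ is an $\infty$-pretopos. Moreover, $\Spi$ is initial
\begin{enumerate}[label=(\arabic*),start=9]
\item\label{P9} among $\infty$-pretopoi (Theorem~\ref{thm:initial});
\item\label{P10} among locally cartesian closed $\infty$-pretopoi (Theorem~\ref{thm:initial-pi});
\item\label{P11} among those which also have a Boolean subobject classifier (Corollary~\ref{cor:boolean}).
\end{enumerate}

The difficulty lies in \ref{P5} and \ref{P10}.
Both concern the space $\Pi_XY$ of sections of a map $Y\to X$ of $\pi$-finite spaces.
The usual method is to present $X$ by a Kan complex with finitely many simplices in each dimension \cite[Lemma~E.1.6.5]{SAG}, and then to show that a finite skeleton computes limits of truncated objects.
Concise accounts of such finite approximations are in \cite[\S1]{Haine} and, by way of finite domination, in \cite[Appendix~A]{RSP}.
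In \cite{Anel} the presentation is built by Reedy induction and hypercoverings, the passage to a finite limit uses a finality property of $\Delta_{\leq n}\subset\Delta$, and slices are treated as limits of cartesian closed categories.

We use no presentation of $X$.
We choose a finite set $E$ with a map $p:E\to X$ meeting every component, and consider the restriction
\[
\Pi_XY\longrightarrow \prod_{e\in E}Y_{p(e)}.
\]
Each fiber of this map is again the space of sections of a family over $X$, whose truncation level is \emph{one less} than that of $Y$ (Lemma~\ref{lem:shift}).
This family is built from a dependent product along $p$, and the truncation level of $p$ is \emph{one less} than that of $X$.
Induction on the sum of the two levels proves \ref{P5}, and the same induction proves \ref{P10}.
Properties \ref{P6} and \ref{P7} follow from \ref{P5}.
We prove \ref{P9} from the axioms of a pretopos, without the embedding into a topos of sheaves used in \cite{Anel}.

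\medskip
The idea is adapted from dimension shifting with coinduced modules in group cohomology \cite[III.7]{Brown}.
That restriction along a surjection lowers the truncation level is familiar in homotopy type theory \cite[Lemma~8.6.1]{HoTT}.
The closest recent work is by Maruyama \cite{Maruyama}, who gives general criteria for the existence and preservation of dependent products in the exact completions of \cite{Stefanich}.
His induction lowers the truncation level by passing to the diagonal of the family.
This controls the paths between sections.
A cover of the object of sections, which for us means the finiteness of $\pi_0\Pi_XY$, is a separate input, supplied there by a further theorem on projective covers.
Our induction needs no such input.

For the remaining steps we claim little novelty.
Section~\ref{sec:pi}, the description of univalent maps by the spaces $B\!\Aut(F)$, and the deduction of \ref{P11} from \ref{P10} are as in \cite{Anel}.
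The functor in \ref{P9} is given by colimits of constant diagrams, as in \cite[Lemma~2.11]{Harpaz}, and the proof of its left exactness is in the spirit of \cite[Proposition~6.1.5.2]{HTT}.
The negative results of \cite{Anel}, on pushouts and on hierarchies of universes, are separate from the list above and are not revisited.

\paragraph{Convention}
From now on ``category'' and ``pretopos'' stand for ``$\infty$-category'' and ``$\infty$-pretopos''.
Limits, colimits and fibers are understood in the homotopical sense, and canonical equivalences are often written as equalities.

\section{\texorpdfstring{$\pi$}{pi}-finite spaces}
\label{sec:pi}

\subsection{Definitions and recollections}

The fiber of a map $X\to B$ over a point $b$ is written $X_b$.
A map is \emph{$n$-truncated}, or \emph{$\pi$-finite}, when all its fibers are.
Here $(-2)$-truncated means contractible, and a space is $n$-truncated when its path spaces are $(n-1)$-truncated.
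A map of spaces is \emph{surjective} if its fibers are nonempty.
A \emph{finite cover} is a surjection whose domain is a finite set.
Every $\pi$-finite space has one.

A \emph{Segal groupoid} $X_\bullet$ is a groupoid object \cite[Definition~6.1.2.7]{HTT}.
An example is the \emph{nerve} of a map $X_0\to X$, with terms $X_k=X_0\times_X\dots\times_XX_0$.
Functors preserving finite limits preserve Segal groupoids.
The colimit $|X_\bullet|$ is called the \emph{quotient}, and it is \emph{effective} if $X_1=X_0\times_{|X_\bullet|}X_0$.
A colimit is \emph{universal} if every base change preserves it.

A \emph{pretopos} \cite[Definition~A.6.1.1]{SAG} is a category $\cE$ with Properties \ref{P1}, \ref{P2} and \ref{P3}.
Property~\ref{P2}, also called \emph{extensivity}, amounts to $\cE_{/\coprod X_k}=\prod\cE_{/X_k}$ for finite sums.
A \emph{morphism} of pretopoi must preserve finite limits, finite sums and quotients of Segal groupoids.

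Besides formal category theory, we use the long exact sequence of a fibration, the uniqueness of Eilenberg--Mac~Lane spaces, and two basic facts about $\cS$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\cS$ is a locally cartesian closed pretopos, and the codomain of a surjection is the quotient of its nerve \cite[Theorem~6.1.0.6 and Corollary~7.2.1.15]{HTT}.
\item\label{S2} Taking fibers is an equivalence $\cS_{/B}=\Fun(B,\cS)$, under which base change becomes precomposition \cite[\S2.2.1]{HTT}.
\end{enumerate}

\subsection{Closure properties}

We begin with Properties \ref{P1}--\ref{P4}.

\begin{lemma}[Two out of three]
\label{lem:fibers}
Let $f:X\to B$ be a map of spaces.
\begin{enumerate}[label=(\roman*)]
\item If $B$ is $\pi$-finite, then $X$ is $\pi$-finite if and only if $f$ is.
\item If $f$ is surjective and both $X$ and $f$ are $\pi$-finite, then $B$ is $\pi$-finite.
\end{enumerate}
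\end{lemma}
\begin{proof}
For each point of $X$, with image $b$, we have the exact sequence
\[
\dots\to\pi_{k+1}B\to\pi_kX_b\to\pi_kX\to\pi_kB\to\dots\to\pi_1X\to\pi_1B\to\pi_0X_b .
\]
The nonempty fibers of the last map are the cosets of the image of $\pi_1X$.
So any group in the sequence is finite, or trivial, as soon as its two neighbours are.
Moreover, the fiber of $\pi_0X\to\pi_0B$ over the class of $b$ is the set of orbits of $\pi_1(B,b)$ on $\pi_0X_b$.
In each of the three implications, these facts give the finiteness of all the invariants.
In each of them $\pi_0B$ is finite, so $f$ has finitely many fibers up to equivalence, and the bound on the truncation level is independent of the base point.
\end{proof}

\begin{proposition}[Pretopos structure]
\label{prop:pretopos}
The subcategory $\Spi\subset\cS$ is closed under finite limits, finite sums and quotients of Segal groupoids. In particular it is a pretopos.
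\end{proposition}
\begin{proof}
The cases of the point and of finite sums are clear.
For $X\to B\leftarrow Y$ in $\Spi$, the fibers of $X\times_BY\to Y$ are fibers of $X\to B$, so $X\times_BY$ is $\pi$-finite by Lemma~\ref{lem:fibers}(i).
For a Segal groupoid $X_\bullet$ in $\Spi$, the surjection $X_0\to|X_\bullet|$ has the same fibers as $X_1\to X_0$ by effectivity, so $|X_\bullet|$ is $\pi$-finite by Lemma~\ref{lem:fibers}(ii).
The axioms of a pretopos involve only these operations, and are inherited from $\cS$.
\end{proof}

\begin{proposition}[Truncations]
\label{prop:truncation}
The factorization system of $n$-connected and $n$-truncated maps restricts to $\Spi$, where it is stable under base change.
\end{proposition}
\begin{proof}
Let $X\to Z\to B$ be the factorization of a map of $\Spi$.
Then $Z_b$ is the $n$-truncation of $X_b$, so $Z$ is $\pi$-finite by Lemma~\ref{lem:fibers}(i).
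Stability holds because pullbacks are computed in $\cS$.
\end{proof}

\begin{lemma}[Finite covers]
\label{lem:cover}
Let $X$ be an $m$-truncated $\pi$-finite space with $m\geq1$, and $p:X_0\to X$ a finite cover.
Then $p$ and all the terms of its nerve $X_\bullet$ are $\pi$-finite and $(m-1)$-truncated.
Consequently, the point generates $\Spi$ under finite sums and quotients of Segal groupoids.
\end{lemma}
\begin{proof}
The fibers of $p$ are finite sums of path spaces of $X$, and $X_k$ is a finite sum of $k$-th powers of these fibers.
The last assertion follows by induction on $m$, since $X=|X_\bullet|$.
\end{proof}

\section{Dimension shifting and cartesian closure}

The goal here is Property~\ref{P5}.
For a map $f:X\to B$ in a locally cartesian closed category, $f^*$ denotes base change and $f_*$ its right adjoint, the dependent product.
When $B=1$ we write $\Pi_X$ for $f_*$.
Dependent products commute with base change in $B$ (the Beck--Chevalley condition).
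In $\cS$, the space $\Pi_XY$ is the space of sections of $Y\to X$, and
\begin{equation}
\label{eq:BC}
(f_*Y)_b=\Pi_{X_b}Y_b .
\end{equation}

\subsection{Dimension shifting}

\begin{lemma}[Dimension shifting]
\label{lem:shift}
Let $p:E\to X$ be a surjection of spaces and $Y\to X$ an $n$-truncated map, with $n\geq-1$.
Put $Z=p_*p^*Y$ and let $\eta:Y\to Z$ be the unit.
For a section $s:X\to Z$, let $s^*Y\to X$ be the base change of $\eta$ along $s$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Pi_XZ=\Pi_E\,p^*Y$;
\item the fiber of $\Pi_XY\to\Pi_XZ$ over $s$ is $\Pi_X\,s^*Y$;
\item the map $s^*Y\to X$ is $(n-1)$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
Right adjoints compose, which gives (i), and preserve limits, which gives (ii).
For (iii) we show that $\eta$ is $(n-1)$-truncated.
By \eqref{eq:BC}, over a point $x$ of $X$ it is the map $\eta_x:Y_x\to\Map(E_x,Y_x)$ sending a point to the constant function.
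Since $E_x$ is nonempty, $\eta_x$ is a section of an evaluation map $r:\Map(E_x,Y_x)\to Y_x$.
The domain and codomain of $r$ are $n$-truncated, hence so are its fibers.
The fibers of a section of $r$ are path spaces of fibers of $r$, so they are $(n-1)$-truncated.
\end{proof}

\begin{example}
Let $p$ be $1\to BG$ for a group $G$, and let $Y$ be the family with fiber $K(A,n)$ defined by a $G$-module $A$, with $n\geq 1$.
Then $Z$ has fiber $K(C,n)$, where $C=\Map(G,A)$ is the coinduced module.
For the zero section $s$, the family $s^*Y$ has fiber $K(C/A,n-1)$.
This is the classical shift from $H^n(G,A)$ to $H^{n-1}(G,C/A)$.
\end{example}

\subsection{Dependent products}

Let $m\geq0$ and $n\geq-2$.
We say that a pair of maps $Y\to X\to B$ in $\Spi$ has \emph{level $(m,n)$} if $X\to B$ is $m$-truncated and $Y\to X$ is $n$-truncated.
Every pair has some level.

\begin{theorem}
\label{thm:lcc}
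For every pair $Y\to X\xrightarrow{f}B$ in $\Spi$, the space $f_*Y$ is $\pi$-finite.
Hence $\Spi$ is locally cartesian closed, and its dependent products and the internal homs of its slices are those of $\cS$.
\end{theorem}
\begin{proof}
We argue by induction on $m+n$, where $(m,n)$ is a level of the pair.
By \eqref{eq:BC} and Lemma~\ref{lem:fibers}(i), we may assume that $B=1$.
If $m=0$, then $\Pi_XY$ is a finite product of $\pi$-finite spaces.
If $n=-2$, it is contractible.

Otherwise, apply Lemma~\ref{lem:shift} to a finite cover $p:E\to X$.
The pair $p^*Y\to E\to X$ has level $(m-1,n)$ by Lemma~\ref{lem:cover}, so $Z$ is $\pi$-finite by induction.
Then each $s^*Y=X\times_ZY$ is $\pi$-finite, and the pair $s^*Y\to X\to1$ has level $(m,n-1)$.
By induction again, the fibers $\Pi_X\,s^*Y$ of the map
\[
\Pi_XY\longrightarrow\Pi_XZ=\prod_{e\in E}Y_{p(e)}
\]
are $\pi$-finite.
So is its codomain, and therefore so is $\Pi_XY$, by Lemma~\ref{lem:fibers}(i).

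It follows that the adjunction $f^*\dashv f_*$ restricts to the slices of $\Spi$.
The internal hom from $X$ to $W$ over $B$ is $f_*f^*W$.
\end{proof}

\section{Universes}

We now deduce Properties \ref{P6}, \ref{P7} and \ref{P8}.

\subsection{The universe of \texorpdfstring{$\pi$}{pi}-finite spaces}

A map $u$ in a category with pullbacks is \emph{univalent} if, for every map $f$, the space of cartesian squares $f\to u$ is empty or contractible.
Let $S$ be a set of equivalence classes of spaces.
The corresponding components of the maximal subgroupoid $\cS^\simeq\subset\cS$ form a space
\[
U_S=\coprod_{F\in S}B\!\Aut(F).
\]
By \ref{S2}, the functor $U_S\to\cS$ defines a map $u_S:U'_S\to U_S$, whose fiber over $F$ is $F$.

\begin{lemma}[Classification]
\label{lem:classify}
The space of cartesian squares $f\to u_S$ is contractible if all fibers of $f$ are in $S$, and empty otherwise. In particular $u_S$ is univalent.
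If $S$ is a finite set of $\pi$-finite spaces, then $u_S$ is a map of $\Spi$.
\end{lemma}
\begin{proof}
By \ref{S2}, a map $f:X\to B$ corresponds to a map $B\to\cS^\simeq$, and a cartesian square $f\to u_S$ is a lift of it along the inclusion of components $U_S\subset\cS^\simeq$.
This proves the first assertion.
If $F$ is $\pi$-finite, so is $\Map(F,F)$ by Theorem~\ref{thm:lcc}, and so is the union of components $\Aut(F)$.
Hence $B\!\Aut(F)$ is $\pi$-finite.
For finite $S$ it follows that $U_S$ is $\pi$-finite, and so is $U'_S$ by Lemma~\ref{lem:fibers}(i).
\end{proof}

When $S$ consists of all $\pi$-finite spaces, we write $u_\pi:U'_\pi\to U_\pi$ for $u_S$.
Its base changes are the $\pi$-finite maps.
For $B$ in $\Spi$, Lemma~\ref{lem:fibers}(i) gives $\Map(B,U_\pi)=((\Spi)_{/B})^\simeq$.
In other words, $U_\pi$ is the \emph{universe} of $\Spi$.

\begin{theorem}
\label{thm:universe}
The space $U_\pi$ has countably many components, and they are $\pi$-finite.
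The class of base changes of $u_\pi$ is closed under diagonals, composition and dependent products, and, over any fixed base, under finite sums, finite products and quotients of Segal groupoids.
\end{theorem}
\begin{proof}
The components are $\pi$-finite by Lemma~\ref{lem:classify}.
To count them, it suffices to show that for each $n\geq0$ there are countably many connected $n$-truncated $\pi$-finite spaces $X$, up to equivalence.
For $n=0$ there is one.
For $n\geq1$, the map from $X$ to its $(n-1)$-truncation $X'$ has fiber $K(G,n)$ for a finite group $G$.
So $X$ is determined by $X'$, by $G$, and by an element of
\[
\pi_0\Map\bigl(X',B\!\Aut(K(G,n))\bigr).
\]
There are countably many pairs $(X',G)$ by induction, and the displayed set is finite by Theorem~\ref{thm:lcc}.

All the operations in the second assertion are computed fiberwise.
It therefore follows from Lemma~\ref{lem:fibers}(i), Proposition~\ref{prop:pretopos} and Theorem~\ref{thm:lcc}.
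\end{proof}

\subsection{Univalent maps}

A class of maps of $\Spi$ is \emph{local} if it is closed under base change and finite sums, and contains a map whenever it contains its base change along some surjection.
Following \cite{Anel}, having \emph{enough univalent maps} means that, for every map $f$, the smallest local class containing $f$ has a terminal object with respect to cartesian squares.
A map $u$ is \emph{closed under diagonals} if its diagonal is a base change of $u$.

\begin{theorem}
\label{thm:univalent}
There are enough univalent maps in $\Spi$.
Its univalent maps are the $u_S$, for $S$ a finite set of $\pi$-finite spaces.
Every map of $\Spi$ is a base change of such a $u_S$ which is closed under diagonals.
\end{theorem}
\begin{proof}
Let $f:X\to B$ be a map of $\Spi$ and $S$ the finite set of its fibers, so that the classifying map $B\to U_S$ is surjective.
The maps of $\Spi$ with fibers in $S$ form a local class, with terminal object $u_S$ by Lemma~\ref{lem:classify}.
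Any local class containing $f$ contains $u_S$, hence all its base changes.
This proves the first assertion.

The fiber of $B\to U_S$ over $F$ is the nonempty space of cartesian squares from $F\to1$ to $f$.
If $f$ is univalent, these fibers are contractible and $f=u_S$.

Finally, let $T\supset S$ consist of the members of $S$ and all their iterated path spaces.
Up to equivalence, a $\pi$-finite space has finitely many path spaces, since each is empty or the loop space of a component.
By induction on the truncation level, $T$ is a finite set of $\pi$-finite spaces.
The fibers of the diagonal of $u_T$ are path spaces of members of $T$, so they lie in $T$.
By Lemma~\ref{lem:classify}, this diagonal is a base change of $u_T$, and so are $f$ and its iterated diagonals.
\end{proof}

\begin{proposition}[Subobject classifier]
\label{prop:omega}
The inclusion $1\to1+1$ classifies the monomorphisms of $\Spi$.
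\end{proposition}
\begin{proof}
This map is $u_S$ for $S=\{\emptyset,1\}$, and the monomorphisms are the maps with fibers in $S$.
\end{proof}

\section{Initiality}

It remains to establish Properties \ref{P9}, \ref{P10} and \ref{P11}.

\subsection{Pretopoi}

Fix a pretopos $\cE$.
For a space $X$, let $iX$ be the colimit of the constant diagram $X\to\cE$ with value $1$, when it exists.
It is characterized by
\[
\Map(iX,T)=\Map(X,\Map(1,T)),
\]
naturally in $T\in\cE$.
Thus $i$ is a functor on the full subcategory of $\cS$ where it is defined, and $i1=1$.
The right hand side turns colimits in $X$ into limits.
So, for any diagram of spaces such that all the $iX_\alpha$ exist,
\begin{equation}
\label{eq:colim}
i(\colim X_\alpha)=\colim iX_\alpha ,
\end{equation}
and either side exists as soon as the other does.

\begin{proposition}
\label{prop:existence}
The object $iX$ exists for every $\pi$-finite space $X$, and $i:\Spi\to\cE$ is a morphism of pretopoi.
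\end{proposition}
\begin{proof}
In view of \eqref{eq:colim}, it suffices to prove, by induction on $n\geq0$, that $i$ is defined and preserves finite limits on the category of $n$-truncated $\pi$-finite spaces.
Since $i1=1$, the second point means that, for $A\to X\leftarrow B$ in this category, the comparison map
\[
\kappa(A,B):i(A\times_XB)\longrightarrow iA\times_{iX}iB
\]
is invertible.
For $n=0$ we have $iX=\coprod_X1$.
By extensivity, $iA\times_{iX}iB$ is a sum over $(a,b)\in A\times B$ of objects $1\times_{iX}1$, which are terminal if $a$ and $b$ have the same image and initial otherwise.
So $\kappa(A,B)$ is invertible.

Let $n\geq1$, and let $X_\bullet$ be the nerve of a finite cover of $X$.
By Lemma~\ref{lem:cover} and induction, $iX_\bullet$ is a Segal groupoid.
Hence $iX=|iX_\bullet|$ exists, and the effectivity of this quotient says that $\kappa(X_0,X_0)$ is invertible.

Suppose that $A$ and $B$ are finite sets.
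Their maps to $X$ lift to $X_0$, and we get a pullback of $(n-1)$-truncated spaces
\[
A\times_XB=(A\times B)\times_{X_0\times X_0}X_1 .
\]
By induction $i$ preserves this pullback and the two products in it.
So $\kappa(A,B)$ is the base change of $\kappa(X_0,X_0)$ along $iA\times iB\to iX_0\times iX_0$, and is invertible.

For general $A$ and $B$, we use a second induction, on the sum of their truncation levels (taken to be at least $0$).
By symmetry we may assume that $A$ is not a set.
Let $A_\bullet$ be the nerve of a finite cover of $A$.
As above, $iA$ is the quotient of the Segal groupoid $iA_\bullet$.
Such quotients are universal in $\cS$ and in $\cE$, so \eqref{eq:colim} gives $\kappa(A,B)=\colim_k\kappa(A_k,B)$.
The $A_k$ have lower truncation level than $A$, so this is a colimit of invertible maps.
\end{proof}

\begin{theorem}
\label{thm:initial}
For every pretopos $\cE$, the category of morphisms of pretopoi $\Spi\to\cE$ is contractible.
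\end{theorem}
\begin{proof}
By its definition, $i$ is the pointwise left Kan extension of its restriction to $\{1\}\subset\Spi$.
So for any morphism $F:\Spi\to\cE$, the space $\Map(i,F)=\Map(1,F1)$ is contractible.
The objects on which the transformation $i\to F$ is invertible include $1$ and are closed under finite sums and quotients of Segal groupoids.
By Lemma~\ref{lem:cover} they exhaust $\Spi$.
Thus $i$ is initial in the category of morphisms, and every object of that category is isomorphic to it.
\end{proof}

\subsection{\texorpdfstring{$\Pi$}{Pi}-pretopoi}

A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos.
Morphisms of $\Pi$-pretopoi are the morphisms of pretopoi that preserve dependent products, and hence the internal homs of all slices.
We shall repeat the induction of Theorem~\ref{thm:lcc}, with the next lemma in place of Lemma~\ref{lem:fibers}.

\begin{lemma}[Fiberwise criterion]
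\label{lem:points}
Let $B$ be a $\pi$-finite space.
A map $v$ in $\cE_{/iB}$ is invertible if $(ib)^*v$ is invertible for every point $b:1\to B$.
\end{lemma}
\begin{proof}
Let $B_\bullet$ be the nerve of a finite cover of $B$.
The base change of $v$ to $iB_0=\coprod_{B_0}1$ is invertible by extensivity, hence so is its base change to every $iB_k$.
Since the quotient $iB=|iB_\bullet|$ is universal, $v$ is the colimit of these base changes.
\end{proof}

Suppose now that $\cE$ is a $\Pi$-pretopos.
For $Y\to X\xrightarrow fB$ in $\Spi$, the equivalence $(if)^*\circ i=i\circ f^*$ has a mate
\[
\theta_f(Y):i(f_*Y)\longrightarrow(if)_*(iY),
\]
which is a map over $iB$, natural in $Y$.
To say that $i$ preserves dependent products is to say that all these maps are invertible.
We write $\theta_X$ for $\theta_f$ when $B=1$.
The mate of a pasting of squares is the pasting of their mates \cite[\S2]{KS}.
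Applied to base change along $b:1\to B$, and to composition for $W\to E\xrightarrow pX$, this gives
\begin{align}
(ib)^*\theta_f(Y)&=\theta_{X_b}(Y_b),\label{eq:theta-base}\\
\theta_E(W)&=\Pi_{iX}\bigl(\theta_p(W)\bigr)\circ\theta_X(p_*W).\label{eq:theta-comp}
\end{align}
In \eqref{eq:theta-base}, domains and codomains are identified by the Beck--Chevalley equivalences.

\begin{theorem}
\label{thm:initial-pi}
For every $\Pi$-pretopos $\cE$, the category of morphisms of $\Pi$-pretopoi $\Spi\to\cE$ is contractible.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:initial}, we need only show that every $\theta_f(Y)$ is invertible.
We argue by induction on $m+n$, where $(m,n)$ is a level of $Y\to X\to B$.
By \eqref{eq:theta-base} and Lemma~\ref{lem:points}, we may assume that $B=1$.
If $m=0$, extensivity identifies $\theta_X(Y)$ with the map $i(\prod_xY_x)\to\prod_xiY_x$, which is invertible since the product is finite.
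If $n=-2$, both sides are terminal.

Otherwise, apply Lemma~\ref{lem:shift} to a finite cover $p:E\to X$.
The maps $\theta_E(p^*Y)$ and $\theta_p(p^*Y)$ come from pairs of levels $(0,n)$ and $(m-1,n)$, so they are invertible.
By \eqref{eq:theta-comp}, $\theta_X(Z)$ is invertible too.
The naturality square of $\eta:Y\to Z$,
\[
\begin{tikzcd}[column sep=large]
i\Pi_XY \ar[r,"\theta_X(Y)"]\ar[d] & \Pi_{iX}\,iY\ar[d]\\
i\Pi_XZ \ar[r,"\theta_X(Z)","\simeq"'] & \Pi_{iX}\,iZ\,,
\end{tikzcd}
\]
then makes $\theta_X(Y)$ a map over $i\Pi_XZ$.
Let $s$ be a point of $\Pi_XZ$.
The functors $i\circ\Pi_X$ and $\Pi_{iX}\circ i$ from $(\Spi)_{/X}$ to $\cE$ both preserve the terminal object $X$ and the pullback $s^*Y=X\times_ZY$.
So the base change of $\theta_X(Y)$ along $i(s):1\to i\Pi_XZ$ is $\theta_X(s^*Y)$.
This map is invertible, since $s^*Y\to X\to1$ has level $(m,n-1)$.
We conclude by Lemma~\ref{lem:points}, applied to the $\pi$-finite space $\Pi_XZ$.
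\end{proof}

\subsection{Boolean \texorpdfstring{$\Pi\Omega$}{Pi-Omega}-pretopoi}

A \emph{Boolean $\Pi\Omega$-pretopos} is a $\Pi$-pretopos in which $1+1$ is a subobject classifier.
Morphisms are the morphisms of $\Pi$-pretopoi that preserve the subobject classifier.
The universal subobject $t:1\to1+1$ can always be taken to be the first inclusion.
Indeed, $t$ splits the terminal object as $V_1+V_2$, and exchanging the two summands of $1+1$ over $V_2$ turns $t$ into that inclusion.

\begin{corollary}
\label{cor:boolean}
Among Boolean $\Pi\Omega$-pretopoi, $\Spi$ is initial.
\end{corollary}
\begin{proof}
It is such a pretopos by Theorem~\ref{thm:lcc} and Proposition~\ref{prop:omega}.
If $\cE$ is another one, the unique morphism of $\Pi$-pretopoi $i:\Spi\to\cE$ preserves $1$ and finite sums, hence the universal subobject $1\to1+1$.
\end{proof}

\end{document}
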